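# The optimal threshold of multiple-error-correcting analog codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma_\lambda(n,r)$ be the best threshold ratio of a real linear code with length $n$, redundancy $r$ and error parameter $\lambda$. Wei and Roth achieved $O(n/\sqrt r)$ with $r=\Theta(\lambda^2\log n)$, and $O(\lambda n/r)$ with $r=\lambda n^{\Omega(1)}$. We show that in the second regime the true order is $\Theta(\sqrt\lambda\,n/r)$. The lower bound holds for every code of rate at least $1/2$. We also achieve $O\big(\sqrt{\lambda\log(n/r)}\,n/r\big)$ as soon as $r\ge C_0\lambda\log(n/\lambda)$. In particular, the redundancy needed for threshold $O(n/\sqrt r)$ drops from quadratic to linear in $\lambda$. The codes are decoded by convex programming.

## 1. Introduction

### 1.1 The model

In Roth's model of analog computation [2], one reads
$$y=c+e+\nu,\qquad c\in\mathcal C,\quad \|\nu\|_\infty\le 1. \tag{1}$$
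Here $\mathcal C\subseteq\mathbb R^n$ is a linear code, $\nu$ is tolerable noise, and $e$ is a sparse vector of outlying errors.

A *$(\tau,\sigma)$-decoder with threshold $\Delta$* returns either a set of positions or an error flag. Whenever $e$ has at most $\tau+\sigma$ nonzero entries, it must satisfy two conditions:

- If $e$ has at most $\tau$ nonzero entries, it returns a subset of the support of $e$.
- Any set it returns contains every $j$ with $|e_j|>\Delta$.

Write $c_{(1)}\ge\dots\ge c_{(n)}$ for the sorted absolute values of the entries of $c$. For $0\le\lambda<n$ put
$$h_\lambda(\mathcal C)=\sup_{0\ne c\in\mathcal C}\frac{c_{(1)}}{c_{(\lambda+1)}},\qquad \Gamma_\lambda(\mathcal C)=2h_\lambda(\mathcal C)+2 .$$
Roth [2] proved that a $(\tau,\sigma)$-decoder with threshold $\Delta$ exists if and only if $\Delta\ge\Gamma_{2\tau+\sigma}(\mathcal C)$.

For $1\le r<n$, let $\Gamma_\lambda(n,r)$ be the infimum of $\Gamma_\lambda(\mathcal C)$ over codes of length $n$ and redundancy at most $r$. Throughout, $\log$ is to base 2, and a vector is *$s$-sparse* if it has at most $s$ nonzero entries.

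### 1.2 Previous results

To my knowledge, the best upper bounds for general $\lambda$ are those of Wei and Roth [1].

- **Spherical codes.** For $r=2\lambda^2\lceil\ln 2n\rceil$, they obtain $\Gamma_\lambda(n,r)<\sqrt8\,n/\sqrt r$. A variant gives the same threshold with $r\log^2r=O(\lambda^2\log^2n)$. No efficient multiple-error decoder is given for these codes.
- **Disjunct matrices.** They obtain $\Gamma_\lambda(n,r)\le2\lambda n/r$ for $r=\lambda n/\rho$, where $\lambda\le\rho\le\sqrt n$ and $n/\rho$ is a prime power. They also obtain $\Gamma_\lambda(n,r)\le 2(\ell\lambda-\ell+1)n/r$ for $n=q^{\ell+1}$ and $r=(\ell\lambda-\ell+1)q$, where $q$ is a prime power and $\lambda\le\lceil q/\ell\rceil$.

All these bounds are at least of order $\lambda n/r$. Later work [3, 4] gives methods for computing heights and analyses specific geometric codes.

In February 2026, the authors of [3] noted that they knew no general lower bounds on heights. Bounds have since been proved for $\lambda\le2$.

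- Jiang et al. [5] proved $\Gamma_1(n,r)\ge 2n/r$ when $r$ divides $n$.
- Li et al., as reported in [6], proved $\Gamma_1(n,r)\ge2\lceil n/r\rceil$. They also determined $\Gamma_2(n,2)$ and showed $\Gamma_2(n,r)=O(n^{1+1/(r-1)})$ for fixed $r$.
- Jiang, Liu, Huang and Hou [6] proved $\Gamma_2(n,r)=\Omega(n^{1+1/(r-1)}/r)$.

These lower bounds extend to larger $\lambda$ by monotonicity, but they do not grow with $\lambda$.

### 1.3 New results

**Theorem 1.** Every real linear $[n,k]$ code with $1\le k<n$ satisfies
$$h_\lambda(\mathcal C)\ \ge\ \sqrt\lambda\,\frac{k}{n-k}\qquad(1\le\lambda<n).$$

**Theorem 2.** There are absolute constants $C_0,C$ with the following property. Suppose
$$1\le\lambda\le r\le n/2,\qquad r\ge C_0\lambda\log(n/\lambda), \tag{2}$$
and put
$$L=\log\frac nr,\qquad \alpha=\frac{\log n}{\log r},\qquad \beta=\frac{\log(n/\lambda)}{\log(r/\lambda)},\qquad \Psi=\min\{\alpha\beta,\ \alpha\sqrt L,\ L\}.$$
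Then
$$\Gamma_\lambda(n,r)\le C\sqrt{\lambda\Psi}\;\frac nr .$$
The code attaining this bound has a $(\lambda,0)$-decoder with the same threshold. The decoder consists of $\ell_1$-minimization (a linear or second-order cone program), at most one linear correction step, and thresholding.

We have $\alpha=1+L/\log r\le 1+L/\log(r/\lambda)=\beta$, so $\Psi\le\beta^2$. The two theorems therefore give our main result.

**Corollary 3.** Let $0<\epsilon<1$. If (2) holds and $r\ge\lambda(n/\lambda)^\epsilon$, then
$$\boxed{\ \sqrt\lambda\,\frac nr\ \le\ \Gamma_\lambda(n,r)\ \le\ \frac C\epsilon\,\sqrt\lambda\,\frac nr\ }$$

In this corollary, the second condition in (2) is automatic once $n/\lambda$ is large in terms of $\epsilon$.

These results improve both constructions of [1], within the range (2).

1. The disjunct-matrix bounds $O(\lambda n/r)$ and $O(\ell\lambda n/r)$ become $O(\sqrt\lambda\,n/r)$ and $O(\ell\sqrt\lambda\,n/r)$. For fixed $\ell$ this is optimal.
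2. At the spherical-code redundancy $r=\Theta(\lambda^2\log n)$, the threshold falls from $O(n/\sqrt r)$ to $O(n/\sqrt{\lambda r})$.
3. The threshold $O(n/\sqrt r)$ is attained with $r=O(\lambda\log(n/\lambda))$. If $\lambda=\Theta(n^\gamma)$ for a fixed $0<\gamma<1$, this redundancy even gives $O\big(n/(\sqrt r\log^{1/4}n)\big)$.

A second lower bound shows that the factor $\Psi$ cannot simply be dropped from Theorem 2.

**Theorem 4.** There is an absolute constant $\kappa>0$ with the following property. Let $2\le\lambda\le r<n$, $s=\lfloor\lambda/2\rfloor$ and $Q=s\ln(n/s)$. Then
$$\Gamma_\lambda(n,r)\ \ge\ \kappa\,\frac nr\sqrt{\frac{\ln(n/s)}{\ln(2+r/Q)}}\;\exp\Big(\frac Q{2r}\Big).$$

The codes in Theorem 2 are obtained by random sampling. Corollary 11 gives deterministic codes that lose a polylogarithmic factor. Proposition 12 treats rates below $1/2$. The constants are not optimized, and for small $\lambda$ those of [1] are better.

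## 2. Proof of Theorem 1

We first normalize the parity-check matrix. The following lemma is a case of a theorem of Lewis [7]. We include its short proof.

**Lemma 5.** Suppose $\mathcal C$ has redundancy exactly $r\ge1$ and no codeword of weight one. Then it has an $r\times n$ parity-check matrix with columns $v_i=w_iu_i$, where $w_i>0$, $\|u_i\|_2=1$, and
$$\sum_i w_iu_iu_i^{\mathsf T}=I_r,\qquad\sum_iw_i=r. \tag{3}$$

*Proof.* Start with any $r\times n$ parity-check matrix. Its columns $v_i$ are nonzero and span $\mathbb R^r$, so $F(T)=\sum_i\|Tv_i\|_2$ is a norm on $r\times r$ matrices.

Choose $T$ maximizing $|\det T|$ subject to $F(T)=r$. It is invertible, so we may replace each $v_i$ by $Tv_i$ and assume $T=I_r$. The scale-invariant function $r\ln F(T)-\ln|\det T|$ then has a minimum at $I_r$.

Put $w_i=\|v_i\|_2$ and $u_i=v_i/w_i$, so that $\sum_iw_i=r$. The derivative at $I_r$ in direction $X$ is $\sum_iw_iu_i^{\mathsf T}Xu_i-\operatorname{tr}X$. It vanishes for every $X$, which gives (3). ∎

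*Proof of Theorem 1.* Put $r=n-k$. If there is a codeword of weight one, then $h_\lambda(\mathcal C)=\infty$. Otherwise apply Lemma 5 and fix $j$ with $w_j\le r/n$.

We approximate $u_j$ by the other vectors using orthogonal matching pursuit [8]. Start with $J_0=\varnothing$. Given $J_s$, let $z_s$ be the component of $u_j$ orthogonal to $\operatorname{span}\{u_i:i\in J_s\}$, and put
$$\theta_s=\max_{i\ne j}|\langle z_s,u_i\rangle| .$$
Let $J_{s+1}=J_s\cup\{i_s\}$, where $i_s\ne j$ attains this maximum. Then
$$\|z_{s+1}\|_2^2\le\|z_s-\langle z_s,u_{i_s}\rangle u_{i_s}\|_2^2=\|z_s\|_2^2-\theta_s^2 .$$
Since $\|z_0\|_2=1$, we get $\sum_{s=0}^{\lambda-1}\theta_s^2\le1$. Hence $\theta_s\le\lambda^{-1/2}$ for some $s\le\lambda-1$.

For this $s$, write $z=z_s$ in two ways, using its definition and then (3):
$$z=u_j-\sum_{i\in J_s}a_iu_i=\sum_{i=1}^n\langle z,u_i\rangle v_i .$$
Also $\langle z,u_i\rangle=0$ for $i\in J_s$. Subtracting the two expressions shows that $\sum_i c_iv_i=0$, where
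$$c_i=\begin{cases}1/w_j-\langle z,u_j\rangle,&i=j,\\ -a_i/w_i,&i\in J_s,\\ -\langle z,u_i\rangle,&\text{otherwise.}\end{cases}$$
So $c$ is a codeword, and $c_j\ge n/r-1=k/r$. The set $J_s\cup\{j\}$ has at most $\lambda$ elements, and outside it $|c_i|\le\lambda^{-1/2}$. Thus $c_{(1)}/c_{(\lambda+1)}\ge\sqrt\lambda\,k/r$. ∎

## 3. Proof of Theorem 2

Call a code *$(\lambda,E)$-estimable* if there is a map $y\mapsto\hat e$ such that $\|\hat e-e\|_\infty\le E$ whenever (1) holds with $e$ being $\lambda$-sparse.

For such a code, the set $\{j:|\hat e_j|>E\}$ lies in the support of $e$ and contains every $j$ with $|e_j|>2E$. Returning this set is therefore a $(\tau,\sigma)$-decoder with threshold $2E$ whenever $\tau+\sigma\le\lambda$. In particular $\Gamma_\lambda(\mathcal C)\le2E$. It suffices to construct estimable codes with $E=O(\sqrt{\lambda\Psi}\,n/r)$.

We use two sets of parity checks. The first gives a coarse estimate of $e$ in the $\ell_1$ norm. The second converts it into a coordinatewise estimate. Nelson, Nguyễn and Woodruff [9] combined a sparse-recovery matrix with an incoherent matrix in this way for deterministic sketching.

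The source of the gain here is as follows. Checks of column weight $t$ accumulate noise of order $tn/r$. A disjunct matrix used alone needs $t\ge\lambda$. After the coarse stage, $t$ of order $\sqrt{\lambda\Psi}$ is enough.

### 3.1 The correction step

**Lemma 6.** Let $r\le n$. Suppose a 0–1 matrix has $n$ columns, each of weight $d\ge1$, and at most $r/4$ rows. By partitioning the supports of its rows, one obtains a matrix with at most $r/2$ rows, each of weight at most $5dn/r$. This operation preserves column weights, does not increase inner products of columns, and does not decrease the number of rows met by any set of columns.

*Proof.* Let $\rho=\lceil4dn/r\rceil\le5dn/r$. Split each row of weight $w$ into $\lceil w/\rho\rceil$ rows of weight at most $\rho$. The number of rows is then at most $r/4+dn/\rho\le r/2$. The other claims are immediate. ∎

**Lemma 7.** Let $r\le n$ and $\alpha=\log n/\log r$, and let $t$ be an integer with $1\le t\le\sqrt r/8$. There is an explicit 0–1 matrix $B$, with $n$ columns and at most $r/2$ rows, that has the following property. If $y=c+e+\nu$ with $Bc=0$ and $\|\nu\|_\infty\le1$, then for every $x\in\mathbb R^n$ the vector
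$$\hat e=x+t^{-1}B^{\mathsf T}B(y-x)$$
satisfies
$$\|\hat e-e\|_\infty\le\frac{2\alpha}t\|x-e\|_1+\frac{5tn}r. \tag{4}$$

*Proof.* We use the Kautz–Singleton construction [11]. Let $q$ be a power of two with $\sqrt r\le q<2\sqrt r$. There are $q^{\lfloor2\alpha\rfloor+1}\ge r^\alpha=n$ polynomials over $\mathbb F_q$ of degree at most $2\alpha$. Assign distinct ones $f_1,\dots,f_n$ to the columns.

Fix $T\subseteq\mathbb F_q$ with $|T|=t$. Index the rows by pairs $(a,b)\in T\times\mathbb F_q$, and put a 1 in column $j$ when $f_j(a)=b$. There are $tq\le r/4$ rows. Each column has weight $t$, and distinct columns have inner product at most $2\alpha$. Apply Lemma 6 to obtain $B$.

The matrix $G=B^{\mathsf T}B/t$ has unit diagonal, off-diagonal entries in $[0,2\alpha/t]$, and row sums at most $5tn/r$. Now (4) follows from
$$\hat e-e=(G-I)(e-x)+G\nu .\qquad∎$$

### 3.2 A coarse estimate from expanders

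Call a 0–1 matrix a *$(\lambda,d)$-expander* if each column has weight $d$ and every set $U$ of at most $2\lambda$ columns meets at least $\frac9{10}d|U|$ rows.

We will use a standard observation twice. Suppose $e$ has support $T$ and $\|x\|_1\le\|e\|_1$, and put $z=x-e$. Then $\|e\|_1\ge\|x\|_1\ge\|e\|_1-\|z_T\|_1+\|z_{T^c}\|_1$, so
$$\|z\|_1\le2\|z_T\|_1. \tag{5}$$

The next proof adapts the collision counting of Berinde et al. [10]. Every parity check is noisy in our model, but only the noise in at most $d\lambda$ rows enters the bound.

**Lemma 8.** Let $A$ be a $(\lambda,d)$-expander with $n\ge\lambda$ columns and row weights at most $\rho$. Let $y=c+e+\nu$, where $Ac=0$, $e$ is $\lambda$-sparse and $\|\nu\|_\infty\le1$. If $x$ minimizes $\|x\|_1$ subject to $\|A(y-x)\|_\infty\le\rho$, then
$$\|x-e\|_1\le8\lambda\rho .$$

*Proof.* The vector $e$ is feasible. Hence $z=x-e$ satisfies (5) and $\|Az\|_\infty\le2\rho$. Relabel the columns so that $|z_1|\ge\dots\ge|z_n|$, and let $S=\{1,\dots,\lambda\}$. By (5), $\|z\|_1\le2\|z_S\|_1$.

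Let $R$ be the set of rows meeting $S$, so $|R|\le d\lambda$. For $i\in R$, let $f(i)\in S$ be the first column with a 1 in row $i$. Define
$$b_j=|\{i\in R:\ A_{ij}=1,\ j>f(i)\}| .$$

Let $U$ be either an initial segment of $S$, or a superset of $S$ of size at most $2\lambda$. Every row $i\in R$ that meets $U$ has $f(i)\in U$. Therefore
$$\sum_{j\in U}b_j\le d|U|-|\{\text{rows meeting }U\}|\le d|U|/10 .$$
This gives $\sum_{j\le m}b_j\le dm/10$ for $m\le\lambda$.

For $m>\lambda$, the set $\{1,\dots,m\}$ is covered by $\lceil m/\lambda\rceil-1\le m/\lambda$ supersets of $S$, each of size at most $2\lambda$. So $\sum_{j\le m}b_j\le dm/5$ for all $m$.

Since $|z_j|$ is nonincreasing, summation by parts gives
$$\sum_{j\in S}b_j|z_j|\le\frac d{10}\|z_S\|_1,\qquad\sum_{j=1}^nb_j|z_j|\le\frac d5\|z\|_1\le\frac{2d}5\|z_S\|_1. \tag{6}$$

For each $i\in R$ we have $|z_{f(i)}|\le2\rho+\sum_{j>f(i)}A_{ij}|z_j|$. Each $j\in S$ equals $f(i)$ for exactly $d-b_j$ rows $i$. Summing over $R$ gives
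$$\sum_{j\in S}(d-b_j)|z_j|\le2\rho d\lambda+\sum_{j=1}^nb_j|z_j| .$$
By (6), $\frac d2\|z_S\|_1\le2\rho d\lambda$. Hence $\|z\|_1\le2\|z_S\|_1\le8\lambda\rho$. ∎

**Proposition 9.** Let $2\le r<n$ and $\alpha=\log n/\log r$. Suppose there is a $(\lambda,d)$-expander with $n$ columns and at most $r/4$ rows, and that $r\ge1600\,\alpha\lambda d$. Then there is a $(\lambda,E)$-estimable code of length $n$ and redundancy at most $r$, with
$$E=45\sqrt{\alpha\lambda d}\;\frac nr .$$

*Proof.* By Lemma 6 we obtain a $(\lambda,d)$-expander $A$ with at most $r/2$ rows and row weights at most $5dn/r$. Put
$$t=\lceil4\sqrt{\alpha\lambda d}\rceil\le5\sqrt{\alpha\lambda d}\le\sqrt r/8 .$$
Take $B$ from Lemma 7, and let $\mathcal C=\ker A\cap\ker B$. Lemma 8 gives $x$ with $\|x-e\|_1\le40\lambda dn/r$. By (4),
$$\|\hat e-e\|_\infty\le\Big(\frac{80\alpha\lambda d}t+5t\Big)\frac nr\le45\sqrt{\alpha\lambda d}\;\frac nr .\qquad∎$$

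### 3.3 A coarse estimate from dense matrices

We use two standard facts.

**(F1)** [12; 13, Theorem 4.4.5]. There is an absolute constant $C_1$ with the following property. Let $2\lambda\le b\le m$ and $b\ge C_1\lambda\log(m/\lambda)$. Let $\Phi$ be a $b\times m$ matrix with independent uniform entries $\pm b^{-1/2}$. With probability at least $1/2$, its operator norm is at most $C_1\sqrt{m/b}$ and
$$\tfrac34\|z\|_2^2\le\|\Phi z\|_2^2\le\tfrac54\|z\|_2^2\quad\text{for all $2\lambda$-sparse }z. \tag{7}$$

**(F2)** [14]. Suppose $\Phi$ satisfies (7), $e$ is $\lambda$-sparse, and $\|v-\Phi e\|_2\le\eta$. If $x$ minimizes $\|x\|_1$ subject to $\|v-\Phi x\|_2\le\eta$, then $\|x-e\|_2\le C_2\eta$, for an absolute constant $C_2$.

**Lemma 10.** Let $\Phi$ satisfy the conclusions of (F1). Let $y=c+e+\nu\in\mathbb R^m$, where $\Phi c=0$, $e$ is $\lambda$-sparse and $\|\nu\|_\infty\le1$. Then $\ell_1$-minimization gives a vector $x$ with
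$$\|x-e\|_2=O(m/\sqrt b),\qquad\|x-e\|_1=O(\sqrt\lambda\,m/\sqrt b).$$

*Proof.* We have $\|\Phi\nu\|_2\le C_1m/\sqrt b$. Apply (F2) with $v=\Phi y$ and $\eta=C_1m/\sqrt b$ to get the first bound. By (5) and Cauchy–Schwarz, $\|x-e\|_1\le2\sqrt\lambda\,\|x-e\|_2$. ∎

### 3.4 Choice of parameters

Assume (2), with $C_0$ a sufficiently large absolute constant. Then $L\ge1$ and $r\ge C_0\lambda L$.

**Case 1: $\Psi=\alpha\beta$.** Here $\beta\le\sqrt L$ and $\alpha\beta\le L$. Put $d=\lceil60\beta\rceil\le61\beta$. For large $C_0$,
$$2^{14}d\le\sqrt{r/\lambda}\qquad\text{and}\qquad1600\,\alpha\lambda d\le r .$$

Take $d$ groups of $m=\lfloor r/(4d)\rfloor\ge r/(8d)$ rows each. Note that $2^{11}\lambda/m\le\sqrt{\lambda/r}<1$. Each column independently chooses one uniformly random row in each group.

Fix a set of $u\le2\lambda$ columns and reveal its $du$ choices one at a time. Each choice repeats an earlier one with conditional probability at most $u/m$. The set fails to expand only if there are more than $du/10$ repeats, which has probability at most $2^{du}(u/m)^{du/10}$. So the probability that the matrix is not a $(\lambda,d)$-expander is at most
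$$\sum_{u=1}^{2\lambda}\left[\frac{3n}u\Big(\frac{2^{10}u}m\Big)^{d/10}\right]^u .$$
The bracket is nondecreasing in $u$. Since $(r/\lambda)^\beta=n/\lambda$ and $d/20\ge3\beta$, it is at most
$$\frac{3n}{2\lambda}\Big(\frac\lambda r\Big)^{d/20}\le\frac32\Big(\frac\lambda n\Big)^2\le\frac1{10}.$$
Thus the matrix is an expander with probability at least $8/9$. Proposition 9 gives $E=O(\sqrt{\lambda\alpha\beta}\,n/r)$.

**Case 2: $\Psi=L$.** The construction in this case uses only (2). Put
$$g=\Big\lfloor\frac r{C_0\lambda L}\Big\rfloor\ge1,\qquad r'=\lfloor r/g\rfloor,\qquad n'=\lceil n/g\rceil .$$
Then
$$\tfrac12C_0\lambda L\le r'\le2C_0\lambda L,\qquad n/r\le n'/r'\le4n/r. \tag{8}$$

It suffices to construct a $(\lambda,E)$-estimable code of length $n'$ and redundancy at most $r'$. Indeed, the direct sum of $g$ copies is $(\lambda,E)$-estimable block by block, and has redundancy at most $r$. To reach length $n$, delete $gn'-n$ columns of its parity-check matrix. The estimator pads $y$ with zeros in those positions.

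Let $b=\lfloor r'/2\rfloor\ge r'/3\ge C_0\lambda L/6$. By (8), $n'/\lambda\le8C_0L2^L\le 8C_04^L$, so $\log(n'/\lambda)\le L\log(32C_0)$. For large $C_0$, fact (F1) therefore supplies a $b\times n'$ matrix $\Phi$.

By (8), $n'/\sqrt b=O(\sqrt{\lambda L}\,n/r)$. Lemma 10 gives, in each block,
$$\|x-e\|_2=O\Big(\sqrt{\lambda L}\,\frac nr\Big),\qquad\|x-e\|_1=O\Big(\lambda\sqrt L\,\frac nr\Big). \tag{9}$$
Taking the block code $\ker\Phi$ and $\hat e=x$ gives $E=O(\sqrt{\lambda L}\,n/r)$.

**Case 3: $\Psi=\alpha\sqrt L$.** Here $\alpha\le\sqrt L\le\beta$.

If $\lambda\le\sqrt r$, then $\beta\le2\alpha$. Hence $L\le2\Psi$, and the construction of Case 2 suffices.

Now suppose $\lambda>\sqrt r$, and keep the notation of Case 2. Since $r'\ge\lambda>\sqrt r$ and $n'\le n$, we have $\log n'/\log r'\le2\alpha$. For large $C_0$,
$$t=\lceil\sqrt{\lambda\Psi}\,\rceil\le2\sqrt{\lambda L}\le\sqrt{r'}/8 .$$
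Let $B$ be given by Lemma 7 with parameters $n',r',t$. The block code $\ker\Phi\cap\ker B$ has redundancy at most $r'$. By (4), (8) and (9),
$$E=O\Big(\frac{\alpha\lambda\sqrt L}t+t\Big)\frac nr=O\Big(\sqrt{\lambda\Psi}\,\frac nr\Big).$$
This completes the proof of Theorem 2. ∎

### 3.5 Deterministic codes

**Corollary 11.** For every $\xi>0$ there is a constant $a$ with the following property. If $n\ge4$ and $\lambda^{1+\xi}(\log n)^a\le r<n$, then one can construct, in deterministic polynomial time, a code of length $n$ and redundancy at most $r$ with
$$\Gamma_\lambda(\mathcal C)\le(\log n)^a\sqrt\lambda\,\frac nr .$$
It has a 0–1 parity-check matrix and is decoded by linear programming.

*Proof.* Guruswami, Umans and Vadhan [15] construct explicit $(\lambda,d)$-expanders with $n$ columns, $d=O_\xi((\log n)^{2+2/\xi})$, and at most $d^2(2\lambda)^{1+\xi}$ rows. Apply Proposition 9, whose construction is deterministic, and use $\alpha\le\log n$. ∎

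## 4. Proof of Theorem 4

The proof is a packing argument in syndrome space. A packing argument for $\lambda=2$, based on John's ellipsoid, appears in [6]. We use Lemma 5 instead, together with the Gaussian translation argument from the standard proof of the dual Sudakov inequality [17, §3.3].

Passing to a subcode does not increase heights. We may therefore assume that $\mathcal C$ has redundancy exactly $r$, and also that $\Gamma=\Gamma_\lambda(\mathcal C)$ is finite. Let $H$ be the matrix from Lemma 5, and put $Z=H[-1,1]^n$.

**Gaussian measure of $Z$.** Let $\gamma_r$ be the standard Gaussian measure on $\mathbb R^r$, and let $p(\theta)=\gamma_1([-\theta,\theta])$.

Barthe's reverse Brascamp–Lieb inequality [16] states the following under (3). If $f_i\ge0$ are integrable on $\mathbb R$, and a measurable function $F$ satisfies $F(\sum_iw_it_iu_i)\ge\prod_if_i(t_i)^{w_i}$ for all $t\in\mathbb R^n$, then $\int F\ge\prod_i(\int f_i)^{w_i}$.

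Take each $f_i$ to be the Gaussian density restricted to $[-\theta,\theta]$, and $F$ to be the Gaussian density restricted to $\theta Z$. The hypothesis holds because (3) gives $\|\sum_iw_it_iu_i\|_2^2\le\sum_iw_it_i^2$ and $\sum_iw_i=r$. Hence
$$\gamma_r(\theta Z)\ge p(\theta)^r. \tag{10}$$

**A packing.** Suppose $a$ is $\lambda$-sparse and $Ha\in\eta Z$. Then $a-\nu$ is a codeword for some $\nu$ with $\|\nu\|_\infty\le\eta$. At most $\lambda$ entries of this codeword exceed $\eta$ in absolute value, so
$$\|a\|_\infty\le(h_\lambda(\mathcal C)+1)\eta=\Gamma\eta/2. \tag{11}$$

At least $n/2$ indices satisfy $w_i\le2r/n$. Let $\mathcal A$ be the set of vectors in $\{0,\pm1\}^n$ that have exactly $s$ nonzero entries, all at such indices. Then $|\mathcal A|\ge(n/s)^s=\exp(Q)$. Averaging over signs shows that the mean of $\|Ha\|_2^2$ over $\mathcal A$ is at most $4sr^2/n^2$.

For $\theta>0$, the sets $2\theta\Gamma Ha+\theta Z$ with $a\in\mathcal A$ are pairwise disjoint. Indeed, if those for $a$ and $a'$ meet, then $H(a-a')\in Z/\Gamma$. By (11), $\|a-a'\|_\infty\le1/2$, so $a=a'$.

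For a centrally symmetric set $K$ and any vector $v$,
$$\gamma_r(v+K)=\exp(-\|v\|_2^2/2)\int_K\cosh\langle v,z\rangle\,d\gamma_r(z)\ge\exp(-\|v\|_2^2/2)\,\gamma_r(K).$$
The measures of our disjoint sets sum to at most 1. Jensen's inequality and (10) now give
$$Q\le8s\theta^2(\Gamma r/n)^2+r\ln\frac1{p(\theta)} .$$
Put $x=Q/(2r)$, and choose $\theta$ with $p(\theta)=\exp(-x)$. Then
$$\Gamma\ge\frac nr\cdot\frac{\sqrt{\ln(n/s)}}{4\theta}. \tag{12}$$

**Bounding $\theta$.** If $x\le1$, we use
$$\frac x{1+x}\le1-p(\theta)\le2\exp(-\theta^2/2),$$
which gives $\theta^2\le2\ln(2+2/x)$.

If $x>1$, then $p(\theta)<1/2<p(1)$, so $\theta<1$. Concavity of $p$ gives $p(\theta)\ge\theta/2$, and hence $\theta\le2\exp(-x)$.

In both cases $\theta=O\big(\exp(-x)\sqrt{\ln(2+r/Q)}\big)$. Substituting in (12) proves the theorem. ∎

**Consequences.**

- For fixed $\lambda\ge2$ and $r\le n/2$, we have $\Gamma_\lambda(n,r)=O(n/r)$ if and only if $r=n^{\Omega(1)}$. Theorem 4 gives necessity, and Corollary 3 gives sufficiency.
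- For fixed $\lambda\ge2$ and $r=\Theta(\log n)$, the order $n/\sqrt r$ cannot be improved.
- For $\lambda\ge2$, threshold $O(n/\sqrt r)$ requires $r=\Omega(\lambda\log(n/\lambda)/\log\lambda)$. Indeed, either $r\ge Q$, or Theorem 4 forces $\exp(Q/(2r))=O(\sqrt s)$. So the redundancy $O(\lambda\log(n/\lambda))$ is optimal for this threshold up to a factor $O(\log\lambda)$.

## 5. Low rates, and what remains open

The case $r=n/2$ of Theorem 2 also settles the order of the threshold at lower rates.

**Proposition 12.** There is an absolute constant $\kappa_0>0$ such that, for $1\le k\le n/2$ and $1\le\lambda\le\kappa_0n$,
$$\Gamma_\lambda(n,n-k)=\Theta\big(1+\sqrt{\lambda k/n}\big).$$

*Proof.* Let $P$ be the orthogonal projection onto a code of dimension at least $k$. Some diagonal entry $p=P_{jj}$ is at least $k/n$. The $j$th column $c$ of $P$ is a codeword with $c_j=p$ and $\|c\|_2^2=p$. So $c_{(\lambda+1)}\le\sqrt{p/\lambda}$, which gives $h_\lambda\ge\sqrt{\lambda k/n}$.

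For the upper bound, put $m=\lfloor n/(2k)\rfloor$ and $\lambda'=\lfloor\lambda/m\rfloor\le4\lambda k/n\le4\kappa_0k$. There is a code of length $2k$ and dimension at least $k$ with $h_{\lambda'}=O(1+\sqrt{\lambda'})$. This is trivial if $\lambda'=0$. Otherwise it follows from Theorem 2 with $L=1$, provided $\kappa_0$ is small enough.

Repeat every coordinate of this code $m$ times, and pad with zeros to length $n$. The $\lambda$-height of the new code equals the $\lambda'$-height of the original. ∎

Throughout the range (2), Theorems 1 and 2 determine $\Gamma_\lambda(n,r)$ to within a factor $O(\sqrt\Psi)$, which is at most $O(\sqrt{\log(n/r)})$. This factor is bounded when $r/\lambda\ge(n/\lambda)^{\Omega(1)}$. I have not determined the exact order in general when $r/\lambda=(n/\lambda)^{o(1)}$. Removing the polylogarithmic loss from the deterministic construction also remains open.
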